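# Exact Hausdorff and packing gauges for exponential parameter rays and their endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters $\kappa$ for which the singular value of $e^z+\kappa$ escapes form rays and endpoints. The union of the rays is known to have Hausdorff dimension $1$, and the set of endpoints has dimension $2$. For every gauge function, we decide whether the Hausdorff and packing measures of these two sets are zero, positive and $\sigma$-finite, or not $\sigma$-finite. The endpoints have the exact gauge $r^2\,2^{\log^*(1/r)}$ for both measures. The rays have packing dimension $1$ and obey explicit zero–infinity laws, so they have no exact gauge. The results hold in every open set meeting the bifurcation locus. They also hold in every dynamical plane, where they close the gaps in theorems of Bergweiler–Wang and Peter.

## 1. Introduction

Let $E_\kappa(z)=e^z+\kappa$ and $I=\{\kappa: E_\kappa^n(\kappa)\to\infty\}$. By [FS, FRS], $I$ is the disjoint union of the set $I_R$ of points on parameter rays and the set $I_E$ of escaping endpoints. The closure of $I$ is the bifurcation locus. The escaping set $I(E_\kappa)=\{z:E_\kappa^n(z)\to\infty\}$ of a single map has a similar decomposition [SZ], recalled in Section 2.

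A *gauge* is a nondecreasing function $h:(0,1]\to(0,\infty)$ with $h(0+)=0$. No further regularity is assumed. We write $\mathcal H^h$ for the associated Hausdorff measure. A *packing* of a set $A$ is a family of disjoint open disks $D(z_i,r_i)$ with $z_i\in A$. The packing measure $\mathcal P^h$ is defined by
$$\mathcal P_0^h(A)=\lim_{\delta\to0}\ \sup_{\text{packings with }r_i\le\delta}\ \sum_i h(r_i),\qquad \mathcal P^h(A)=\inf_{A\subset\bigcup_j A_j}\sum_j\mathcal P_0^h(A_j).$$
For $y>0$, let $\log^*y$ be the number of times the logarithm must be applied to $y$ to obtain a number $\le1$.

### Previous results

**Parameter plane.** Qiu [Q] proved that $I$ has Hausdorff dimension $2$ and zero area. Bailesteanu, Balan and Schleicher [BBS] proved that $\dim_H I_R=1$, and hence $\dim_H I_E=2$. I know of no finer result on the size of these sets.

**Rays in dynamical planes.** The dimension paradox is due to Karpińska [K], and was extended to all $\kappa$ in [SZ]. For real $\kappa<-1$, Bergweiler and Wang [BW] proved that the union of the rays has

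- zero $\mathcal H^h$-measure for $h(r)=r/(\log\frac1r)^s$ with $s>1$;
- infinite $\mathcal H^h$-measure for $h(r)=r/L^s(1/r)$ with $s>1$, where $L^s$ is a fractional iterate of the logarithm.

The gauges in between, such as $r/\log\frac1r$, are not decided by these results.

**Escaping sets in dynamical planes.** McMullen [M] proved that the dimension is $2$. Peter [P] considered gauges which, in our notation, are comparable to $r^22^{\gamma\log^*(1/r)}$. He showed that $I(E_\kappa)$ has infinite measure if $\gamma>1$, and zero measure if $\gamma<1$ and $\kappa<-1$. For general $\kappa$ he obtained zero measure below a smaller threshold depending on $\kappa$. The critical case $\gamma=1$ is not covered.

### New results

Throughout the paper, $X=X_R\cup X_E$ denotes either $I=I_R\cup I_E$ or the corresponding decomposition of $I(E_\kappa)$, for an arbitrary fixed $\kappa\in\mathbb C$.

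Put $F(t)=e^t-1$. For positive numbers denoted by $a,b,c$, possibly with primes, **a subscript means iteration of $F$**. Thus $a_n=F^n(a)$ and $c'_n=F^n(c')$. Consider two conditions on a gauge $h$.

**(H)** Whenever $0<c<a$, there are infinitely many $n$ such that $h(r)\le r/c_n$ for some $r\in[1/a_{n+1},1]$.

**(P)** Whenever $0<c<a$, for all large $n$ we have $h(r)\le r/c_n$ for all $r\in(0,1/a_n]$.

**Theorem 1 (rays).** *Let $U$ be an open set meeting $X$, and let $h$ be any gauge.*

1. *If (H) holds, then $\mathcal H^h(X_R)=0$. Otherwise $X_R\cap U$ is not $\sigma$-finite for $\mathcal H^h$.*
2. *If (P) holds, then $\mathcal P^h(X_R)=0$. Otherwise $X_R\cap U$ is not $\sigma$-finite for $\mathcal P^h$.*

*In particular, $X_R$ has packing dimension $1$.*

For example, the following holds for **every** $s>0$.

| $h(r)$ near $0$ | $\mathcal H^h(X_R)$ | $\mathcal P^h(X_R)$ |
|---|---|---|
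| $r\exp(-(\log\frac1r)^s)$ | $0$ | $0$ |
| $r/(\log\frac1r)^s$ | $0$ | not $\sigma$-finite |
| $r/(\log\log\frac1r)^s$ | not $\sigma$-finite | not $\sigma$-finite |

Now put
$$h_*(r)=r^2\,2^{\log^*(1/r)}.$$
Since $h_*(r)/4\le h_*(r/2)\le h_*(r)/2$, linear interpolation between the points $2^{-k}$ gives a continuous gauge comparable to $h_*$. The measures $\mathcal H^{h_*}$ and $\mathcal P^{h_*}$ refer to that gauge.

**Theorem 2 (endpoints).** *Let $U$ be an open set meeting $X$. Then $X_E\cap U$ has positive and $\sigma$-finite measure for both $\mathcal H^{h_*}$ and $\mathcal P^{h_*}$.*

*More generally, for any gauge $h$, the $\mathcal H^h$-measure of $X_E\cap U$ is zero, positive and $\sigma$-finite, or not $\sigma$-finite, according as*
$$\liminf_{r\to0}h(r)/h_*(r)$$
*is zero, positive and finite, or infinite. The same holds for $\mathcal P^h$ with $\limsup$ in place of $\liminf$. All these statements also hold for $X\cap U$.*

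If $E_\kappa$ is hyperbolic, the non-escaping part of its Julia set has Hausdorff dimension less than $2$ (Urbański–Zdunik; see [P, Theorem 4.1]). Hence **every hyperbolic exponential Julia set has positive and $\sigma$-finite $\mathcal H^{h_*}$-measure**.

### Method and credit

We use nested preimages of squares, weighted by area, as in [M, P]. The Cantor set in Proposition 11 is modelled on those in [KU, BW]. Three further ingredients give the sharp statements.

- Rays are approximated by connected sets of controlled length. This bounds packings at all scales simultaneously.
- About half of the area survives each iteration. We control the accumulated error along all escaping orbits, including slow and oscillating ones.
- Outside a countable set, escaping parameters admit univalent inverse branches on disks of fixed size. In [BBS] such branches were obtained on the rays; we also need them at endpoints.

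## 2. Preliminaries

We treat both settings at once. Let $\kappa(\lambda)=\lambda$ in the parameter plane, and let $\kappa(\lambda)$ be constant in a dynamical plane. Put
$$\varphi_0(\lambda)=\lambda,\qquad \varphi_{n+1}(\lambda)=e^{\varphi_n(\lambda)}+\kappa(\lambda).$$
Then $X=\{\lambda:\operatorname{Re}\varphi_n(\lambda)\to+\infty\}$.

We will often use that, for $0<c<a$ and $C,p>0$,
$$C^n(c_1c_2\cdots c_n)^p=o(a_n).\tag{1}$$
To see this, note that $F'\ge e^c>1$ on $[c,\infty)$. So $a_n-c_n\to\infty$, and therefore $a_n/c_n\to\infty$. The logarithm of the left side of (1) is $O(c_{n-1})$, whereas $\log a_n\sim a_{n-1}$.

### Rays

For an integer sequence $\underline s=(s_0,s_1,\dots)$ let $t_{\underline s}=\limsup_n F^{-n}(2\pi|s_n|)$. With $\sigma$ the shift, $t_{\sigma\underline s}=F(t_{\underline s})$. We use the following results from [SZ], [FS] and [FRS].

- Dynamic rays and their escaping endpoints are parametrized as $g^\kappa_{\underline s}(t)$, with $t>t_{\underline s}$ and $t=t_{\underline s}$ respectively. Such a point determines $(\underline s,t)$, and $E_\kappa(g^\kappa_{\underline s}(t))=g^\kappa_{\sigma\underline s}(F(t))$. Every escaping orbit eventually consists of such points.
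- If $t>t_{\underline s}$, then $g^\kappa_{\sigma^n\underline s}(F^n(t))$ is defined for all large $n$, and
$$g^\kappa_{\sigma^n\underline s}(F^n(t))=F^n(t)+2\pi i s_n+o(1).\tag{2}$$
- Every $\kappa\in I$ satisfies $\kappa=g^\kappa_{\underline s}(t)$ for a unique pair $(\underline s,t)$, and $\kappa\in I_R$ if and only if $t>t_{\underline s}$.
- Every path component of $X$ is a nondegenerate injective curve. In particular, $X$ has empty interior, and $X\cap U$ is uncountable for every open $U$ meeting $X$.

Let $X_R$ be the set of $\lambda$ such that some $\varphi_n(\lambda)$ equals $g^{\kappa(\lambda)}_{\underline s}(t)$ with $t>t_{\underline s}$, and let $X_E=X\setminus X_R$. In the parameter plane, $X_R=I_R$. In a dynamical plane, $X_R$ is the union of the dynamic rays and their iterated preimages. Taking preimages adds points only if $\kappa$ escapes.

For real $\kappa<-1$, the dynamical case of the next lemma is essentially [BW, Theorems 1.4 and 1.5].

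**Lemma 3.** *A point $\lambda$ lies in $X_R$ if and only if there are $0<c<a$ such that, for all large $n$,*
$$\operatorname{Re}\varphi_n(\lambda)\ge a_n,\qquad|\operatorname{Im}\varphi_n(\lambda)|\le c_n.\tag{3}$$

*Proof.* The existence of such $c,a$ is unaffected by a fixed shift of the index of $\varphi_n$, since we can apply an iterate of $F^{\pm1}$ to $c$ and $a$. It is also unaffected by bounded additive errors, since we can move $c$ and $a$ closer together. So necessity follows from (2).

Conversely, assume (3). Write $\varphi_n(\lambda)=z_n=x_n+iy_n$ and $\kappa=\kappa(\lambda)$. Since $y_n=o(x_n)$ and $z_{n+1}-\kappa=e^{z_n}$, there are integers $s_n$ such that
$$y_n=2\pi s_n+o(1),\qquad \delta_n:=|F^{-1}(x_{n+1})-x_n|\to0.$$
Clearly $t_{\underline s}\le c$. As $F^{-1}$ is $\frac12$-Lipschitz on $[1,\infty)$, for large $n$ we have
$$|F^{-k-1}(x_{n+k+1})-F^{-k}(x_{n+k})|\le2^{-k}\delta_{n+k}\qquad(k\ge0).$$
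Thus $\tau_n=\lim_kF^{-k}(x_{n+k})$ exists. It satisfies $\tau_n-x_n\to0$, $\tau_{n+1}=F(\tau_n)$ and $\tau_n\ge a_n$. Hence $\tau_n=F^n(t)$ for some $t\ge a>t_{\underline s}$.

By (2), the distance between the orbits $z_n$ and $g^\kappa_{\sigma^n\underline s}(F^n(t))$ tends to $0$. Far to the right, $E_\kappa$ at least doubles small distances. So the two orbits eventually coincide. ∎

### Two standard estimates

**Lemma 4.** *Let $h$ be a gauge and $A\subset\mathbb C$.*

1. *If every packing of $A$ by disks of radius $r$ has at most $N(r)$ members, then $\mathcal H^h(A)\le36\liminf_{r\to0}N(r)h(r)$.*
2. *Let $\mu$ be a nonatomic Borel probability measure with outer measure $\mu^*(A)>0$. Put $\mu^\#(r)=\sup_z\mu(D(z,r))$. Then*
$$\mathcal H^h(A)\ge\frac{\mu^*(A)}{36}\liminf_{r\to0}\frac{h(r)}{\mu^\#(r)},\qquad \mathcal P^h(A)\ge\frac{\mu^*(A)}{36}\limsup_{r\to0}\frac{h(r)}{\mu^\#(r)}.$$
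*If one of these limits is infinite, then $A$ is not $\sigma$-finite for the corresponding measure.*

*Proof.* The doubled disks of a maximal packing of radius $r$ cover $A$. Each doubled disk is covered by $36$ squares of diameter less than $r$. This proves (1).

It also shows that the packing has at least $\mu^*(A)/(36\mu^\#(r))$ members. This gives the bound in (2) for $\mathcal P_0^h$, and then for $\mathcal P^h$ by subadditivity of $\mu^*$. The bound for $\mathcal H^h$ is the mass distribution principle. Finally, any countable cover of $A$ has a member of positive outer measure, to which the bounds apply. ∎

## 3. Inverse branches at escaping points

The next proof uses the holomorphic motion of escaping points (compare [R]) and the principle that tangencies with a holomorphic lamination are isolated (compare [BLS, Lemma 6.4]). We prove what is needed directly.

**Lemma 5.** *For all $p\in X$ outside a countable set, the following holds. For every neighbourhood $V$ of $p$ and all large $n$, there is a holomorphic map $\Psi:D(\varphi_n(p),10)\to V$ with $\varphi_n\circ\Psi=\mathrm{id}$ and $\Psi(\varphi_n(p))=p$.*

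*Proof.* Since $4<2\pi$, we can choose $R_0\ge5$ such that
$$|e^z-e^w|\ge2|z-w|\quad\text{whenever }|z-w|\le4\text{ and }\operatorname{Re}w\ge R_0-1.\tag{4}$$
Fix an integer $N$ and an open disk $\Delta$ of diameter $1$. It suffices to treat the set $Y$ of those $p\in X\cap\Delta$ with $\operatorname{Re}\varphi_n(p)\ge R_0$ for all $n\ge N$.

Let $p\in Y$ and $z_n=\varphi_n(p)$. For $n\ge N$ and $\lambda\in\Delta$, the map
$$L_{n,\lambda}(w)=z_n+\operatorname{Log}\bigl(1+(w-z_{n+1}+\kappa(p)-\kappa(\lambda))e^{-z_n}\bigr)$$
is a branch of $E_{\kappa(\lambda)}^{-1}$. It maps $D(z_{n+1},10)$ into $D(z_n,1)$ and is $\frac12$-Lipschitz. Therefore
$$G_n(\lambda,w)=L_{N,\lambda}\circ\dots\circ L_{n-1,\lambda}(w)$$
converges, uniformly for $\lambda\in\Delta$ and $w\in D(z_n,10)$, to a holomorphic function $\omega_p(\lambda)$. It satisfies $\omega_p(p)=z_N$ and
$$|E^k_{\kappa(\lambda)}(\omega_p(\lambda))-\varphi_{N+k}(p)|\le1\qquad(k\ge0,\ \lambda\in\Delta).\tag{5}$$
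The function $u_p=\varphi_N-\omega_p$ vanishes at $p$. It is not identically zero, because otherwise (5) would give $\Delta\subset X$.

Suppose that $u_p'(p)\ne0$. Choose a closed disk about $p$ in $V\cap\Delta$ containing no other zero of $u_p$. By Rouché's theorem, for large $n$ and every $w\in D(z_n,10)$, the equation $\varphi_N(\lambda)=G_n(\lambda,w)$ has exactly one solution $\lambda=\Psi(w)$ in this disk, and it is simple. This map $\Psi$ has the required properties.

It remains to show that $T=\{p\in Y:u_p'(p)=0\}$ is countable. We show that all its points are isolated. Suppose $p_j\to p$ with $p_j,p\in T$ and $p_j\neq p$. Put $v_j=\omega_{p_j}-\omega_p$. For large $j$ we have $|v_j|<3$ on $\Delta$, and
$$v_j(p_j)=u_p(p_j)\ne0,\qquad v_j'(p_j)=u_p'(p_j).$$

If $v_j$ had a zero in $\Delta$, then (5) would give $|\varphi_n(p_j)-\varphi_n(p)|\le2$ for all $n\ge N$. For every $\lambda\in\Delta$, the orbits of $\omega_{p_j}(\lambda)$ and $\omega_p(\lambda)$ would then stay within distance $4$. By (4) we would get $v_j\equiv0$, which is false.

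So $\log(3/|v_j|)$ is positive and harmonic on $\Delta$. Harnack's gradient estimate at $p_j$ gives
$$\left|\frac{u_p'(p_j)}{u_p(p_j)}\right|\le C\log\frac3{|u_p(p_j)|},$$
with $C$ independent of $j$. The left side is comparable to $1/|p_j-p|$, while the right side is $O(\log(1/|p_j-p|))$. This is a contradiction. ∎

## 4. Cells and trees

Countable sets are null for all our measures. By taking countable unions, we may also restrict to $\{|\kappa(\lambda)|<M\}$ for a fixed $M\ge1$. For the lower bounds, we choose $M$ so that this set meets $X\cap U$.

Let $R$ be a multiple of $\pi$, sufficiently large in terms of $M$. In this section all constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $M$.

A *grid square* is a closed square $Q=[j\pi,(j+1)\pi]\times[k\pi,(k+1)\pi]$ with $j,k\in\mathbb Z$. Write $Q^s$ for its open $s$-neighbourhood.

A *cell of time $n$* is a triple $P=(n,Q,\Psi)$ such that $Q$ is a grid square with $x(P):=\min_Q\operatorname{Re}\ge R$, and $\Psi:Q^1\to\mathbb C$ is holomorphic with
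$$\varphi_n\circ\Psi=\mathrm{id},\qquad|\kappa\circ\Psi|\le M.$$
There are only countably many cells, because the fibres of $\varphi_n$ are discrete. Put
$$[P]=\Psi(Q),\qquad P^+=\Psi\bigl(\overline{Q^{1/2}}\bigr),\qquad |P|=\operatorname{area}[P].$$
Let $d(P)$ be the value of $|\Psi'|$ at the centre of $Q$, and let $\delta(P)=\log(\max_Q|\Psi'|/\min_Q|\Psi'|)$. By Koebe's theorem, $\Psi$ multiplies distances in $\overline{Q^{1/2}}$ by a factor $\asymp d(P)$. In particular,
$$|P|\asymp d(P)^2,\qquad\operatorname{diam}P^+\asymp d(P),\qquad\delta(P)\lesssim1.$$

Write $x=x(P)$ and consider
$$f(w)=\varphi_{n+1}(\Psi(w))=e^w+\kappa(\Psi(w)).$$
We have $f(w)=\exp(w+\eta(w))$ with $|\eta|\lesssim e^{-x}$ on $Q^1$. Hence $|\eta'|\lesssim e^{-x}$ on the convex set $Q^{3/4}$. So $w+\eta(w)$ is injective there, and its image has height less than $2\pi$. Thus $f$ is univalent on $Q^{3/4}$.

By Koebe's theorems, $f$ multiplies distances in $Q^{1/2}$ by a factor $\asymp e^x$, and $f(Q^{1/2})$ contains a disk of radius $\asymp e^x$ about every point of $f(Q)$. Consequently
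$$\Psi\circ f^{-1}\text{ multiplies distances in }f(Q^{1/2})\text{ by a factor}\asymp e^{-x}d(P).\tag{6}$$
The set $\exp(Q)$ is the upper or lower half of the annulus $e^x\le|\zeta|\le e^{x+\pi}$. By Rouché's theorem,
$$f(Q)\supset\{\zeta\in\exp(Q):\operatorname{dist}(\zeta,\partial\exp(Q))>M\}.\tag{7}$$

Each grid square $Q'\subset\{\operatorname{Re}\ge R\}$ that meets $f(Q)$ gives a cell $P'=(n+1,Q',\Psi\circ f^{-1})$, called a *child* of $P$. The estimates above give
$$P'^+\subset P^+,\qquad d(P')\asymp e^{-x}d(P),\qquad d(P')\le d(P)/2,\qquad\delta(P')\lesssim e^{-x}.\tag{8}$$
The last bound is Koebe's theorem on a disk of radius $\asymp e^x$.

**Lemma 6.**

1. *Apart from countably many exceptions, each $\lambda\in X$ with $|\kappa(\lambda)|<M$ lies, for every large $n$, in $[P]$ for some cell $P$ of time $n$.*
2. *For every $y\ge R$ there is a cell $P$ with $P^+\subset U$ and $y\le x(P)\le y+\pi$.*

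*Proof.* Part 1 follows from Lemma 5. Since $X\cap U\cap\{|\kappa|<M\}$ is uncountable, that lemma also gives cells with $P^+\subset U$ and $x(P)$ arbitrarily large. For such a cell, (7) shows that $f(Q)$ contains a point of real part $y+\pi$. A child whose square contains this point proves part 2. ∎

A *tree* is specified by a root cell $P_0$ and, recursively, a nonempty set of *admitted* children of each of its cells. We regard each cell of a tree as carrying its ancestry. Define weights by
$$m(P_0)=1,\qquad m(P')=m(P)\frac{|P'|}{\sum_{P''}|P''|},$$
where $P'$ and $P''$ are admitted children of $P$. These weights define a probability measure on the infinite branches $(P_0,P_1,\dots)$. By (8), $\bigcap_kP_k^+$ is a single point, the *limit point* of the branch. The distribution $\mu$ of this point is the *measure of the tree*.

The next lemma is the source of the base $2$ in $h_*$.

**Lemma 7.** *Consider a tree defined by one of the following rules.*

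- *Outer rule: admit all children.*
- *Inner rule: admit the children with $Q'\subset f(Q)$ and $x(P')\ge e^{x(P)/2}$.*

*Put $\theta(P)=m(P)/|P|$. There is $C_0=C_0(M)$ such that along every branch, with $x_j=x(P_j)$,*
$$\left|\log\frac{|P_0|\,\theta(P_k)}{2^k}\right|\le C_0+C_0\sum_{j<k}e^{-x_j/2}.\tag{9}$$

*Proof.* For a cell $P$, let $W$ be the union of the sets $f^{-1}(Q')$ over its admitted children. Let $H=\{w\in Q:\cos\operatorname{Im}w\ge0\}$, which is half of $Q$. We have
$$\operatorname{diam}f^{-1}(Q')\lesssim e^{-x},\qquad\operatorname{Re}f(w)=e^{\operatorname{Re}w}\cos\operatorname{Im}w+O(1).$$
So under either rule, $W$ and $H$ agree outside an $O(e^{-x/2})$-neighbourhood of $\partial Q\cup\partial H$. Their symmetric difference therefore has area $O(e^{-x/2})$.

Applying $\Psi$, we see that $q(P)=\operatorname{area}\Psi(W)/|P|$ satisfies
$$|\log(2q(P))|\le2\delta(P)+O(e^{-x/2}).$$
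Now use $\theta(P_{j+1})=\theta(P_j)/q(P_j)$, together with $\delta(P_0)\lesssim1$ and $\delta(P_j)\lesssim e^{-x_{j-1}}$ for $j\ge1$. ∎

We take $R$ so large that also $2\exp(-C_0e^{-R/2})\ge3/2$.

## 5. The rays

### Upper bound

Fix $0<c<a$, and let $P_0$ be a cell whose time $N$ is sufficiently large in terms of $a,c,M$. Put
$$K=\{\lambda\in[P_0]:\text{(3) holds for all }n\ge N\}.\tag{10}$$
By Lemmas 3 and 6, countably many such sets cover $X_R$ up to a countable set, since $c$ and $a$ may be taken rational. Fix $c<c'<a'<a$.

**Lemma 8.** *For all large $n$ there is a compact connected set $\Gamma_n\supset\partial[P_0]$, of length $o(c_n')$, such that every point of $K$ is within distance $1/(2a'_{n+1})$ of $\Gamma_n$.*

*Proof.* Call a cell $P=(n,Q,\Psi)$ with $n\ge N$ *live* if $[P]$ meets $K$. Suppose $w\in Q$ and $\Psi(w)\in K$. Then (3) at time $n+1$ gives
$$\operatorname{Re}e^w\ge a_{n+1}-M>0,\qquad|\operatorname{Im}e^w|\le c_{n+1}+M.$$
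Hence $e^x\gtrsim a_{n+1}$, and for a suitable $C=C(M)$ the point $w$ lies in
$$S=\{w\in Q:\operatorname{dist}(\operatorname{Im}w,2\pi\mathbb Z)\le Cc_{n+1}e^{-x}\}.$$
This is a rectangle along one horizontal side of $Q$. Its height is $O(c_{n+1}/a_{n+1})$, which is less than $1$ because $N$ is large.

The connected set $f(S)$ lies in a region
$$R+\pi<\operatorname{Re}\zeta\lesssim e^x,\qquad|\operatorname{Im}\zeta|\lesssim c_{n+1}.$$
So it meets $O(c_{n+1}e^x)$ grid squares. Call the corresponding children *selected*. Their sets $[P']$ cover $K\cap[P]$, and by (8),
$$\sum_{P'\text{ selected}}d(P')\lesssim c_{n+1}d(P).\tag{11}$$
The union of the boundaries of the selected squares is connected, because $f(S)$ is connected. This union meets $f(\partial Q)$, because the image of the side of $Q$ contained in $S$ has diameter $\asymp e^x$ and so crosses a grid line. Thus $\partial[P]\cup\bigcup_{P'\text{ selected}}\partial[P']$ is connected.

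Let $\mathcal G_N=\{P_0\}$, and let $\mathcal G_{n+1}$ consist of the selected children of the live cells in $\mathcal G_n$. By induction,
$$\Gamma_n=\bigcup_{j=N}^n\ \bigcup_{P\in\mathcal G_j}\partial[P]$$
is connected. By (11), its length is at most a constant times $\sum_{j=N}^nC^{j-N}c_{N+1}\cdots c_j$, for some $C=C(M)$. This is $o(c'_n)$ by (1).

Each point of $K$ lies in $\Psi(S)$ for some live $P\in\mathcal G_n$. Its distance from $\partial[P]$ is $O(d(P_0)c_{n+1}/a_{n+1})$, which is $o(1/a'_{n+1})$ by (1). ∎

**Proposition 9.** *For all large $n$, every packing of $K$ with radii $r_i\in[1/a'_{n+1},1]$ satisfies $\sum_i r_i\le c'_n$.*

*Proof.* The $i$-th disk contains a disk of radius $r_i/2$ centred on $\Gamma_n$. By connectedness, it contains a part of $\Gamma_n$ of length at least $\frac12\min(r_i,\operatorname{diam}[P_0])$. These parts are disjoint. So $\sum r_i$ is at most a fixed multiple of the length of $\Gamma_n$. ∎

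**Corollary 10.** *Condition (H) implies $\mathcal H^h(X_R)=0$, and condition (P) implies $\mathcal P^h(X_R)=0$.*

*Proof.* It suffices to treat a set $K$ as in (10). Choose $c'<c''<a'$.

If (H) holds, then for infinitely many $n$ there is $\rho_n\in[1/a'_{n+1},1]$ with $h(\rho_n)\le\rho_n/c''_n$. Since $h(\rho_n)\to0$, we have $\rho_n\to0$. A packing of $K$ of radius $\rho_n$ has at most $c'_n/\rho_n$ members. As $c'_n/c''_n\to0$, Lemma 4 gives $\mathcal H^h(K)=0$.

If (P) holds, consider a packing of $K$ with radii at most $1/a'_m$, where $m$ is large. Group the radii according to the intervals $(1/a'_{n+1},1/a'_n]$. Proposition 9 gives
$$\sum_ih(r_i)\le\sum_{n\ge m}c'_n/c''_n.$$
By (1), this tends to $0$ as $m\to\infty$. Hence $\mathcal P_0^h(K)=0$. ∎

### Lower bound

**Proposition 11.** *For any $0<c<a$ there is a probability measure $\mu$, with compact support in $X_R\cap U$, such that for all large $n$*
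$$\mu^\#(r)\le r/c_n\qquad\text{for all }r\le1/a_n.$$

*Proof.* **The tree.** Choose $c<c'<b<b'<a$ and a large integer $k$. By Lemma 6 there is a root $P_0$ with $P_0^+\subset U$ and $b_k\le x(P_0)\le b_k+\pi$. Give it *level* $k$, give its children level $k+1$, and so on. For a cell $P$ of level $j$ with $x=x(P)$, admit the children whose squares lie in
$$\{\zeta:\ 2e^x\le\operatorname{Re}\zeta\le3e^x,\ |\operatorname{Im}\zeta|\le c'_{j+1}\}.$$
By induction, every cell of level $j$ satisfies
$$b_j\le x(P)\le b'_j-2.\tag{12}$$
In particular $c'_{j+1}\le e^x$. So by (7), $P$ has $\asymp e^xc'_{j+1}$ admitted children. By (8), they have comparable weights.

Let $\mu$ be the measure of this tree. There is a fixed integer $i$ such that every limit point $\lambda$ satisfies
$$\operatorname{Re}\varphi_{j+i}(\lambda)\ge b_j-1,\qquad|\operatorname{Im}\varphi_{j+i}(\lambda)|\le c'_j+1\qquad(j>k).$$
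By Lemma 3 and the first remarks in its proof, the support of $\mu$ lies in $X_R\cap U$.

**A recursion.** Fix a disk $B$ of radius $r$. Let $\mu_P$ be the distribution of the limit point, conditioned on the branch passing through $P$. It is supported in $P^+$. Put
$$\beta(P)=\frac{d(P)}r\,\mu_P(B),\qquad s(P)=\frac{r\,e^{x(P)}}{d(P)}.$$
Let $P$ have level $j$. By (6), the squares of those children for which $P'^+$ meets $B$ lie in a set of diameter $O(s(P)+1)$.

If $s(P)\ge1$, then $O(s(P)c'_{j+1})$ admitted children have this property. So $\mu_P(B)\lesssim s(P)e^{-x}=r/d(P)$.

If $s(P)<1$, then $O(1)$ children have this property. So $\mu_P(B)\lesssim(e^xc'_{j+1})^{-1}\max_{P'}\mu_{P'}(B)$.

Using (8), we obtain a constant $C_1=C_1(M)$ such that
$$\beta(P)\le C_1\ \text{ if }s(P)\ge1,\qquad\beta(P)\le\frac{C_1}{c'_{j+1}}\max_{P'}\beta(P')\ \text{ if }s(P)<1.\tag{13}$$
We may assume $k$ was chosen with $c'_k\ge C_1$. All sufficiently deep cells have $s(P)\ge1$. Backward induction therefore gives $\beta(P)\le C_1$ for every cell of the tree.

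**Conclusion.** Let $r\le1/a_n$. By (8) and (12), every cell of level at most $n-1$ satisfies
$$s(P)\le\frac{C^{n-k}\,b'_{k+1}\cdots b'_n}{d(P_0)\,a_n}.$$
For large $n$ this is less than $1$, by (1). Applying the second part of (13) at the levels $k,\dots,n-1$ gives $\beta(P_0)\le C_1^2/c'_n$. Hence, for large $n$,
$$\mu(B)\le\frac{C_1^2\,r}{d(P_0)\,c'_n}\le\frac r{c_n}.\qquad∎$$

### Proof of Theorem 1

The zero-measure statements are Corollary 10. Suppose that (H) or (P) fails for a pair $c<a$. Choose $c<c'<a$, and let $\mu$ be given by Proposition 11 for the pair $c'<a$.

If (H) fails, then for all large $n$ and all $r\in[1/a_{n+1},1/a_n]$ we have $h(r)/\mu^\#(r)\ge c'_n/c_n$. Thus $h(r)/\mu^\#(r)\to\infty$ as $r\to0$.

If (P) fails, then for infinitely many $n$ the same inequality holds at some $r\le1/a_n$. Thus $\limsup_{r\to0}h(r)/\mu^\#(r)=\infty$.

In each case Lemma 4 shows that $X_R\cap U$ is not $\sigma$-finite for the corresponding measure. Finally, $r^{1+\varepsilon}$ satisfies (P) by (1), while $h(r)=r$ does not. So the packing dimension is $1$. ∎

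To check the table in the introduction, use (1) together with $\log a_n\sim a_{n-1}$.

- The first gauge satisfies (P), and hence (H), because $\log c_n\le c_{n-1}=o(a_{n-1}^s)$.
- The second satisfies (H), with $r=1/a_{n+1}$, because $c_n=o(a_n^s)$.
- If $c<a<F(c)$, then $a_{n-1}^s=o(c_n)$. For such a pair, the second gauge violates (P) at $r=1/a_n$. The third violates (H), and hence (P).

## 6. The endpoints

In this section implicit constants may also depend on $R$ and on the root $P_0$. We write $\ell=\log^*$. This function is nondecreasing, satisfies $\ell(e^y)=\ell(y)+1$ for $y>0$, and satisfies $\ell(y)\le y$.

**Proposition 12.** *Let $P_0$ be a cell of time $N$, and let*
$$K=\{\lambda\in[P_0]:\operatorname{Re}\varphi_n(\lambda)>R\text{ for all }n\ge N\}.$$
*The measure $\mu$ of the outer tree with root $P_0$ satisfies $\mu(D(\lambda,r))\gtrsim h_*(r)$ for all $\lambda\in K$ and $0<r\le1$.*

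*Proof.* Given $\lambda\in K$, there is a branch $(P_k)$ with $\lambda\in[P_k]$ for all $k$. Put $x_k=x(P_k)$.

**Step 1.** We show that
$$\theta(P_k)\gtrsim2^{\ell(1/d(P_{k+1}))}.\tag{14}$$
By (9),
$$\theta(P_k)\gtrsim\prod_{j<k}2\exp(-C_0e^{-x_j/2}).\tag{15}$$
Every factor is at least $3/2$, so $\theta(P_k)\gtrsim(3/2)^k\gtrsim2^{\ell(k+1)}$.

Put $l_j=\ell(x_j+4)$ and $l^*=\max_{j\le k}l_j$. From $x_{j+1}\le e^{x_j+\pi}+M$ we get $x_{j+1}+4\le e^{x_j+4}$, and so $l_{j+1}\le l_j+1$. Hence for each integer $l$ with $l_0\le l<l^*$ there is an index $j<k$ with $l_j=l$. For this index, $x_j\ge l-4$.

Keep one such factor in (15) for each $l$, and discard the other factors, which all exceed $1$. This gives
$$\theta(P_k)\gtrsim2^{l^*-l_0}\exp\Bigl(-C_0\sum_{l\ge0}e^{(4-l)/2}\Bigr)\gtrsim2^{l^*}.$$

The two bounds together give $\theta(P_k)\gtrsim2^{\ell(Y)}$, where
$$Y=\max(k+1,\ x_0+4,\dots,x_k+4).$$
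On the other hand, (8) gives
$$\log\frac1{d(P_{k+1})}\le O(k+1)+\sum_{j\le k}x_j\lesssim Y^2.$$
So $\ell(1/d(P_{k+1}))\le\ell(Y)+O(1)$, which proves (14).

**Step 2.** Let $r<d(P_0)$, and choose $k$ with $d(P_{k+1})\le r<d(P_k)$. Write $P_k=(n,Q,\Psi)$ and $\lambda=\Psi(w)$. Put $s=re^{x_k}/d(P_k)$, so that $1\lesssim s<e^{x_k}$.

We claim that $P_k$ has $\gtrsim s^2$ children whose squares lie within distance $O(s)$ of $f(w)$.

Since $\operatorname{Re}e^w>R-M>0$, the point $e^w$ lies in the quarter annulus $A=\exp(Q)\cap\{\operatorname{Re}\ge0\}$. This set has a fixed shape and inner radius $e^{x_k}>s$. So $A\cap D(e^w,s)$ contains a disk of radius $\gamma s$, for an absolute constant $\gamma>0$.

If $\gamma s/2>R+M$, then by (7) the concentric disk of half the radius lies in $f(Q)\cap\{\operatorname{Re}>R\}$. The grid squares meeting this disk prove the claim. Otherwise $s\asymp1$, and the single child $P_{k+1}$ suffices.

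By (6), each of these children satisfies $P'^+\subset D(\lambda,Cr)$ for a constant $C\ge1$. Its weight is
$$m(P')=\theta(P')|P'|\gtrsim\theta(P_k)(r/s)^2.$$
Summing these weights and using (14), we get
$$\mu(D(\lambda,Cr))\gtrsim\theta(P_k)r^2\gtrsim h_*(r)\ge C^{-2}h_*(Cr).$$
This proves the estimate for all small radii, uniformly in $\lambda$. The remaining radii follow by changing the constant. ∎

**Proposition 13.** *There is a probability measure $\mu$, with compact support in $X\cap U$, such that $\mu^\#(r)\lesssim h_*(r)$ for all small $r$.*

*Proof.* By Lemma 6, choose a root with $P_0^+\subset U$. Let $\mu$ be the measure of the inner tree. Along each branch,
$$x_{k+1}\ge e^{x_k/2}\ge4e^{x_k/4}.$$
So all limit points lie in $X\cap U$, and $\ell(x_k/4)\ge k$. Moreover, $\sum_ke^{-x_k/2}$ is bounded independently of the branch. From (9) and (8) we obtain
$$\theta(P_k)\lesssim2^k,\qquad\ell(1/d(P_k))\ge k-O(1).\tag{16}$$

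Let $B$ be a disk of radius $r<d(P_0)$. Stop each branch at its first cell $P_k$ with $d(P_k)\le r$. Since $d(P_{k-1})>r$, (16) gives $\theta(P_k)\lesssim2^{\ell(1/r)}$.

In the inner tree we have $[P']\subset[P]$, and the sets belonging to different children of $P$ have disjoint interiors. So the sets $[P]$ of the stopped cells have disjoint interiors, and each contains the limit points of the branches through it. Those that meet $B$ lie in a disk of radius $O(r)$. Summing over them,
$$\mu(B)\le\sum\theta(P)|P|\lesssim2^{\ell(1/r)}r^2=h_*(r).\qquad∎$$

### Proof of Theorem 2

By Lemma 6, $X$ is covered by a countable set together with countably many sets $K$ as in Proposition 12. By that proposition, every packing of such a set $K$ with radii at most $1$ satisfies $\sum_ih_*(r_i)\le C_K$. Lemma 4 and the definition of $\mathcal P_0^h$ give
$$\mathcal H^h(K)\le36\,C_K\liminf_{r\to0}\frac{h(r)}{h_*(r)},\qquad\mathcal P^h(K)\le C_K\limsup_{r\to0}\frac{h(r)}{h_*(r)}.$$
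This proves all the assertions of zero measure and of $\sigma$-finiteness, for $X$ and hence for its subsets.

Now let $\mu$ be the measure of Proposition 13. By Theorem 1, $X_R$ has zero Hausdorff measure for the gauge $r^{3/2}$. Since $r^{3/2}/\mu^\#(r)\to\infty$, Lemma 4 forces $\mu^*(X_R)=0$. Thus $\mu^*(X_E\cap U)=1$.

Apply Lemma 4(2) to $A=X_E\cap U$, using $\mu^\#\lesssim h_*$. This gives all the assertions of positivity and of non-$\sigma$-finiteness, for $X_E\cap U$ and hence for $X\cap U$. ∎
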